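\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Balanced Optimal Schedules Under Scenarios:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Balanced optimal schedules under scenarios}
\institute{}
\maketitle

\begin{abstract}
In scheduling under scenarios, one assignment of jobs to identical machines
has to serve $K$ given subsets of the jobs. The main structural theorem of
Bosman et al.\ says that, for unit jobs in any fixed order, the average total
completion time is minimized by a schedule all of whose prefixes are balanced
in every scenario, up to an error depending only on~$K$. Their proof goes
through Hilbert bases and gives a doubly exponential error.

We prove the theorem from scratch in about a page, using the pigeonhole
principle, one exchange between two machines, and round robin. The error drops
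to $2^{K^2-1}$, and every schedule turns out to be balanceable without
increasing the cost of any single scenario.
\end{abstract}

\section{Introduction}

Total completion time on identical parallel machines is minimized by sorting
the jobs and dealing them out in round robin fashion~\cite{CMM}. At no point of
this process does one machine hold two jobs more than another.

Bosman, van Ee, Ergen, Imreh, Marchetti-Spaccamela, Skutella, and
Stougie~\cite{Bosman} asked how much of this balance survives in the presence
of $K$ \emph{scenarios}, that is, subsets of the jobs. Here each job is assigned
to a machine once and for all, and each scenario pays only for its own jobs.
The problems of minimizing the average and the maximum of the $K$ total
completion times are called MinAvgSTC and MinMaxSTC. Bosman et al.\ conjectured
that MinAvgSTC always has an optimal schedule that stays balanced up to a
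function of~$K$, and they showed that this would solve the problem in
polynomial time for fixed~$K$. Their main structural theorem is the case of
unit jobs. We give a short elementary proof of that theorem.

\medskip\noindent
\textbf{Related work.}
The only earlier proof we know of is the one in~\cite{Bosman}; our comparisons
refer to its arXiv version. Czerwi\'nski et al.~\cite{Greedy} have since proved
the conjecture for a different class of instances, namely those with
$w_j\ge 2Kw_{j+1}$ in the notation below.

Our ingredients have well-known relatives. Exchanges between two machines are
used in high-multiplicity scheduling to spread every job type almost evenly.
Examples are the balancing lemma of Govzmann, Mnich, and Omlor, presented
in~\cite{JKZ}, and the balancing result of Knop et al.~\cite{KKLMO}, which
Jansen, Kahler, and Wambsganz~\cite{JKW} specialize to identical machines.
These are the closest precursors of our exchange step. Splitting an integer
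vector at a repeated point of a bounded walk is also a standard device, where
the walk usually comes from the Steinitz lemma~\cite{AB,EHK,EW}. We obtain it
by rounding a line segment. Finally, dealing out each job type separately
already occurs in~\cite{Bosman}, where it bounds the final loads of two
machines.

\section{Preliminaries}

Write $[\ell]=\{1,\dots,\ell\}$. As in~\cite{Bosman}, we use the equivalent
formulation in which the jobs $1,\dots,n$ have unit length and weights
$w_1\ge\dots\ge w_n\ge0$. The scenarios are $S_1,\dots,S_K\subseteq[n]$, and a
\emph{schedule} is a partition of $[n]$ into possibly empty sets
$J_1,\dots,J_m$, one for each machine. Its cost in scenario $k$ is
\[
c_k=\sum_{i=1}^m\ \sum_{j\in J_i\cap S_k}w_j\,|J_i\cap S_k\cap[j]|.
\]
MinAvgSTC minimizes $\sum_kc_k$ and MinMaxSTC minimizes $\max_kc_k$. For unit
weights, the order of the jobs is arbitrary but fixed, and
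\begin{equation}\label{eq:cost}
c_k=\frac12|S_k|+\frac12\sum_{i=1}^m|J_i\cap S_k|^2 .
\end{equation}
The \emph{full disbalance} of a schedule is
\[
\max_{j\in[n],\ k\in[K],\ i,i'\in[m]}
\Bigl(|J_i\cap S_k\cap[j]|-|J_{i'}\cap S_k\cap[j]|\Bigr).
\]
A schedule \emph{dominates} another one if it costs at most as much in every
scenario.

\section{Our Contribution}

\begin{theorem}\label{thm:main}
For unit weights, any order of the jobs, and any number of machines, every
schedule is dominated by one of full disbalance at most $2^{K^2-1}$. In
particular, MinAvgSTC has an optimal solution of full disbalance at most
$2^{K^2-1}$.
\end{theorem}

The second sentence is the theorem of~\cite{Bosman}, where the bound obtained
exceeds $2^{4^K}$. The proof given there bounds the final load differences of an
optimal schedule and cancels them with auxiliary jobs. It then estimates the
size and the entries of a Hilbert basis, decomposes a two-machine schedule over
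this basis, and refills the pieces. A further iterative procedure passes from
two machines to~$m$.

We need none of these steps. The idea is to record, in one vector per machine,
both the number of jobs of each type and the load in each scenario, and to
balance all these coordinates at once. The scenario coordinates control the
cost. The type coordinates control the prefixes, so the order of the jobs
enters only at the very end.

Section~\ref{sec:proof} contains the complete proof and uses no outside
result. Section~\ref{sec:more} collects some by-products.

\section{The Unit Weight Case}\label{sec:proof}

The \emph{type} of job $j$ is the set $\{k\in[K]:j\in S_k\}$. All vectors below
have one coordinate for each type $T\subseteq[K]$ and one for each scenario
$k\in[K]$; the letter $a$ stands for a coordinate of either kind. A vector $x$
is \emph{consistent} if
\[
x_k=\sum_{T\ni k}x_T\qquad\text{for all }k\in[K].
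\]
Each of these sums has $2^{K-1}$ terms. Let $B=2^{K(K-1)}$.

\subsection{Splitting a long vector}

\begin{lemma}\label{lem:split}
Every consistent integer vector $d$ with $\|d\|_\infty>B$ is a sum $u+v$ of
consistent integer vectors such that $u_av_a\ge0$ for all $a$, with strict
inequality for at least one~$a$.
\end{lemma}

\begin{proof}
Let $N=\|d\|_\infty$ and $p(t)=\lfloor td/N\rfloor$, rounded coordinatewise.
As $td/N$ is consistent, the error
\[
e_k(t)=p_k(t)-\sum_{T\ni k}p_T(t)
\]
is the integer part of a sum of $2^{K-1}$ fractional parts, so it lies in
$\{0,\dots,2^{K-1}-1\}$. Hence the tuple $(e_1(t),\dots,e_K(t))$ takes at most
$B<N$ values, and it takes the same value at two integers $0\le s<t\le N-1$.
Then $u=p(t)-p(s)$ and $v=d-u$ are consistent. Each $p_a$ is monotone with
$p_a(0)=0$ and $p_a(N)=d_a$, so $u_a$ lies between $0$ and $d_a$, that is,
$u_av_a\ge0$. In a coordinate with $|d_a|=N$ we have
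$u_av_a=(t-s)(N-t+s)>0$.\qed
\end{proof}

\subsection{Balancing the schedule}

\begin{proof}[of Theorem~\ref{thm:main}]
The \emph{profile} $z^i$ of machine $i$ is the consistent vector that counts
its jobs of each type and its jobs in each scenario. Among the schedules that
dominate the given one, choose one minimizing $\Phi=\sum_i\|z^i\|_2^2$. We claim
that
\begin{equation}\label{eq:close}
\|z^i-z^{i'}\|_\infty\le B\qquad\text{for all }i,i'\in[m].
\end{equation}
Otherwise, two of the profiles have the form $z$ and $z+u+v$ with $u,v$ as in
Lemma~\ref{lem:split}. The consistent integer vectors $z+u$ and $z+v$ have the
same sum as these two profiles. They also lie between them in every coordinate,
and so are non-negative. We can therefore redistribute the jobs of the two
machines, type by type, so that their profiles become $z+u$ and $z+v$. In
coordinate $a$, the sum of squares over all machines drops by
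\[
z_a^2+(z_a+u_a+v_a)^2-(z_a+u_a)^2-(z_a+v_a)^2=2u_av_a .
\]
Thus no cost $c_k$ increases, by~\eqref{eq:cost}, while $\Phi$ strictly
decreases. This contradiction proves~\eqref{eq:close}.

Now deal out the jobs of each type $T$ afresh, in the given order, by round
robin, skipping machine $i$ once it has received its quota of $z^i_T$ jobs.
This preserves all profiles and hence all costs. At any moment of the deal, a
machine still below its quota is at most one job behind any other machine, and
a machine that has reached its quota is at most $B$ jobs behind,
by~\eqref{eq:close}. So within any prefix $[j]$, the numbers of type $T$ jobs on
two machines differ by at most $B$. Summing over the $2^{K-1}$ types that
contain a scenario $k$ bounds the full disbalance by
$2^{K-1}B=2^{K^2-1}$.\qed
\end{proof}

\section{Further Consequences}\label{sec:more}

Since no scenario becomes more expensive, Theorem~\ref{thm:main} provides a
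balanced optimal schedule for every objective that is non-decreasing in
$c_1,\dots,c_K$. This covers MinMaxSTC, maximum regret, and the expected cost
under an arbitrary distribution on the scenarios. Bosman et al.\ note that their
result does not carry over to the last of these. They also leave open whether
their technique handles bounded weights. For this, it is enough that the number
of distinct weights is bounded.

\begin{corollary}\label{cor:weights}
If the weights take $r$ distinct values, every schedule is dominated by one of
full disbalance at most $2^{(rK)^2-1}$.
\end{corollary}

\begin{proof}
Let $\omega_1>\dots>\omega_r$ be the values, and put $\omega_{r+1}=0$. The set
$S_{k,\ell}=\{j\in S_k:w_j\ge\omega_\ell\}$ is an initial segment of $S_k$.
Hence $c_k=\sum_{\ell=1}^r(\omega_\ell-\omega_{\ell+1})\,c_{k,\ell}$, where
$c_{k,\ell}$ is the unit weight cost of the schedule in scenario $S_{k,\ell}$.
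Apply Theorem~\ref{thm:main} to these $rK$ scenarios, which include
$S_{k,r}=S_k$ for every~$k$.\qed
\end{proof}

If one is willing to quote two results from the literature, the same proof also
determines the best possible bound up to a constant factor in the exponent. The
details are in Appendix~\ref{app:growth}.

\begin{proposition}\label{prop:growth}
Let $g^*(K)$ be the least number such that every unit weight instance of
MinAvgSTC with $K$ scenarios has an optimal solution of full disbalance at most
$g^*(K)$. Then
\[
K^{(1/2-o(1))K}\le g^*(K)\le 2^{K-1}(2K+1)^K .
\]
\end{proposition}

\section{Conclusion and Open Problems}

For unit weights, it suffices to balance the final number of jobs of each type,
because such jobs can be permuted at no cost. This freedom disappears when all
weights are distinct, and we do not settle the conjecture of~\cite{Bosman} for
arbitrary weights. It amounts to removing the dependence on $r$ from the bound
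of Corollary~\ref{cor:weights} for some optimal solution of MinAvgSTC. It would
also be interesting to close the gap between the two exponents in
Proposition~\ref{prop:growth}.

\appendix

\section{Proof of Proposition~\ref{prop:growth}}\label{app:growth}

\emph{Upper bound.}
Call a nonzero integer vector in the kernel of a matrix \emph{indecomposable}
if it is not a sum $u+v$ of nonzero integer kernel vectors with $u_av_a\ge0$
for all~$a$. For a matrix with $K$ rows and entries in $\{0,\pm1\}$, every
indecomposable vector has $\ell_1$-norm at most $(2K+1)^K$
\cite[Lemma~2]{EHK}. The consistent vectors form the kernel of such a matrix.

Let $d$ be a consistent integer vector with $|d_a|>(2K+1)^K$ for some~$a$.
Repeated splitting writes $d$ as a sum of indecomposable vectors, each lying
coordinatewise between $0$ and~$d$. Take a summand $u$ with $u_a\ne0$ and put
$v=d-u$. Since $0<|u_a|<|d_a|$, this pair satisfies the conclusion of
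Lemma~\ref{lem:split}. The proof of Theorem~\ref{thm:main} therefore works with
$B=(2K+1)^K$.

\medskip\noindent
\emph{Lower bound.}
Alon and V\~u~\cite{AV} proved that there is a $D$-regular multi-hypergraph on
the vertex set $[K]$, with $D=K^{(1/2+o(1))K}$, in which no nonempty proper
subfamily of the edges is regular on~$[K]$. We insert it into the two-machine
construction that Bosman et al.~\cite{Bosman} use for their exponential lower
bound, setting all weights to one. The instance starts with one job of type $T$
for each edge $T$ and ends with $D$ jobs of type~$[K]$.

Putting the edge jobs on one machine and the remaining jobs on the other gives
both machines load $D$ in every scenario. By~\eqref{eq:cost}, every optimal
schedule must have these same loads. Its edge jobs on the first machine then
form a regular subfamily, so they are all or none of the edge jobs. After the
last edge job, the loads of the two machines thus differ by $D$ in every
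scenario, and $g^*(K)\ge D$.\qed

\end{document}
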